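# Nilpotent Aut-bases and outer automorphisms of locally nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract:** We prove that a group is nilpotent if its automorphisms are determined by their restrictions to a nilpotent subgroup of its hypercentre. It follows that every countable hypercentral group which is not nilpotent has $2^{\aleph_0}$ outer automorphisms. This cannot be extended to locally nilpotent groups: we construct countable torsion-free locally nilpotent groups which are not nilpotent and have no outer automorphisms. These results answer a question of Cutolo and Nicotera and disprove a conjecture of theirs.

**Math. Subj. Classification:** 20F28, 20F19.

&nbsp;

An automorphism of a group can sometimes be recognized from its effect on a very small subgroup. Let $\Gamma$ be a group of automorphisms of a group $G$. Following Cutolo and Nicotera [3], we call a subset $X$ of $G$ a *$\Gamma$-basis* if the identity is the only element of $\Gamma$ fixing $X$ elementwise. When $\Gamma$ is $\operatorname{Aut}G$ or $\operatorname{Inn}G$ we speak of *Aut-bases* or *Inn-bases*. Thus $X$ is an Inn-basis exactly when $C_G(X)=Z(G)$. Finite Aut-bases control the number of automorphisms. By a theorem of Kueker [8], a countable group has countably many automorphisms if it has a finite Aut-basis, and $2^{\aleph_0}$ automorphisms otherwise.

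The principal theme of [3] is the passage of nilpotency from an Aut-basis $H\le G$ to $G$. It is shown there that $G$ is nilpotent if $H$ is nilpotent, *subnormal* and contained in the hypercentre of $G$ ([3], Theorem 1.13). Subnormality is also assumed in the characterization, given in [2], of the subgroups that determine all endomorphisms of a hypercentral group. The following question is left open in [3].

**(A)** *Is a hypercentral group nilpotent if it has a nilpotent subgroup as an Aut-basis?*

A second problem concerns finite bases. Puglisi [9] proved that countably infinite periodic locally nilpotent groups have $2^{\aleph_0}$ automorphisms. In [3] this is extended to the countable locally nilpotent groups that are periodic-by-(finitely generated) but not finitely generated. The extension rests on Theorem 3.4 of [3], which is the case of finite $H$ in the following conjecture from the same paper.

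**(B)** *Let $\Gamma$ be a finitely generated group of automorphisms of $G$ such that $G\rtimes\Gamma$ is locally nilpotent. If a finitely generated subgroup $H$ of $G$ is a $C_{\operatorname{Aut}G}(\Gamma)$-basis, then $G\rtimes\Gamma$ is nilpotent.*

For $\Gamma=1$ this would give $2^{\aleph_0}$ outer automorphisms for every countable non-nilpotent locally nilpotent group. Countability and non-nilpotency are both needed for such a conclusion. Thomas [10] and Dugas and Göbel [5] constructed uncountable complete locally finite $p$-groups, and Zalesskiĭ [11] found a countably infinite nilpotent group without outer automorphisms. We know of no later progress on (A) or (B).

Both problems are settled here. In the first section we remove subnormality from Theorem 1.13 of [3], so that (A) has a positive answer (Theorem 1.4). We only need $H$ to determine those automorphisms which fix all normal subgroups. In the second section we deduce that (B) holds whenever $G$ is hypercentral (Theorem 2.1), and that it holds for abelian-by-nilpotent $G$ when $\Gamma=1$ (Theorem 2.3).

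In the last section we show that (B) is false in general, already for $\Gamma=1$. There are $2^{\aleph_0}$ countable torsion-free locally nilpotent groups that are not nilpotent, have an Aut-basis of two elements, and have *no outer automorphisms at all* (Theorem 3.4). They are centre-by-metabelian, so their derived length is the least possible.

We write $[a,b]=a^{-1}a^b$, and longer commutators are left-normed. The hypercentre of $G$ is $\bar Z(G)$. For $g\in G$ the subgroup $[g,G]$ is normal in $G$, and it contains $[w,G]$ for every $w$ in the normal closure of $g$. A *derivation* from $G$ to an abelian normal section of $G$ is a map $\delta$ such that $\delta(gg')=\delta(g)^{g'}\delta(g')$. Statements of [3] are numbered as in its arXiv version.

## 1. Nilpotent Aut-bases in the hypercentre

An automorphism of $G$ is *normal* if it maps every normal subgroup onto itself. A basis for the group of normal automorphisms will be called an *NAut-basis*. Every Aut-basis is an NAut-basis, and every NAut-basis is an Inn-basis.

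We shall use the following familiar property of the hypercentre.

$(*)$ If $X,V\lhd G$, $X\le\bar Z(G)$ and $X\not\le V$, then $[x,G]\le V$ for some $x\in X\setminus V$.

To see this, choose $x$ in the first term of the upper central series that meets $X\setminus V$.

**Lemma 1.1.** *Let $H$ be an NAut-basis of $G$, and let $M$ be an abelian normal subgroup of $G$ contained in $\bar Z(G)$. Let $\delta:G\to M$ be a derivation such that $\delta(g)\in[g,G]$ for all $g\in G$. If $\delta$ is trivial on $H$, then it is trivial.*

*Proof* — The map $\alpha:g\mapsto g\delta(g)$ is an endomorphism of $G$ fixing $H$ elementwise. The restriction of $\delta$ to $M$ is an endomorphism, and it maps $M\cap Z_{\beta+1}(G)$ into $Z_\beta(G)$ for every ordinal $\beta$. Hence each element of $M$ is annihilated by some power of $\delta$.

Let $N\lhd G$. Then $\delta(N)\subseteq N\cap M$, so $\alpha$ maps $N$ into itself and induces the identity on $N/(N\cap M)$. On $N\cap M$ it acts as $1+\delta$, which is invertible since $\delta$ is locally nilpotent there. Thus $\alpha$ is bijective on $N$. Therefore $\alpha$ is a normal automorphism, and $\alpha=1$. □

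The next lemma uses the device of changing one variable at a time, which comes from the proof of Theorem 1.9 of [3].

**Lemma 1.2.** *Let the subgroup $H$ be an NAut-basis of $G$. Let $k\ge1$, and let $\theta:\gamma_k(G)\to Z(G)$ be a homomorphism which is trivial on $\gamma_{k+1}(G)$ and on $\gamma_k(H)$. Assume that either*

*(i) $\theta(w)\in[w,G]$ for all $w\in\gamma_k(G)$; or*

*(ii) $k\ge2$ and $\theta$ is the inclusion map.*

*Then $\theta$ is trivial.*

*Proof* — Put $f(g_1,\dots,g_k)=\theta([g_1,\dots,g_k])$. Since $\theta$ is trivial on $\gamma_{k+1}(G)$, the map $f$ is a homomorphism in each variable. In both cases $f(g_1,\dots,g_k)\in[g_i,G]$ for every $i$. So, when all variables but one are fixed, we obtain a derivation into $Z(G)$ of the kind considered in Lemma 1.1. Consequently, if $f$ is trivial on $G^{i-1}\times H^{k-i+1}$, then it is trivial on $G^i\times H^{k-i}$. As $f$ is trivial on $H^k$, it is trivial on $G^k$. □

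In a metabelian group the maps $g\mapsto[g,k]$ are derivations into the derived subgroup. This is a well-known source of normal automorphisms (see [6], for instance). We need a substitute for abelian-by-nilpotent groups.

**Lemma 1.3.** *Let $X$ be a group and $c\ge1$. Assume that $A=\gamma_{c+1}(X)$ is abelian, and let $D=C_X(A)$. If $k_1,\dots,k_{3c}\in X$ are central modulo $D$, then $g\mapsto[g,k_1,\dots,k_{3c}]$ is a derivation from $X$ to $A$.*

*Proof* — Repeated use of the Three Subgroup Lemma gives
$$[D',{}_{2c}X]\le\prod_{i+j=2c}\bigl[[D,{}_iX],[D,{}_jX]\bigr].$$
In each factor one of $i,j$ is at least $c$. The corresponding subgroup lies in $A$, and so centralizes $D$. Hence $[D',{}_{2c}X]=1$.

The identity $[gg',k_1]=[g,k_1]^{g'}[g',k_1]$ shows that $g\mapsto[g,k_1]D'$ is a derivation from $X$ to $D/D'$. Since $D$ acts trivially on both $D/D'$ and $A$, commutation with any $k_i$ is an $X$-endomorphism of each of these modules. It follows that $g\mapsto[g,k_1,\dots,k_c]D'$ is a derivation. As $[g,k_1,\dots,k_c]\in A$, we may regard it as a derivation into $A/(A\cap D')$.

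Finally, $a\mapsto[a,k_{c+1},\dots,k_{3c}]$ is an $X$-endomorphism of $A$, trivial on $A\cap D'$ by the first paragraph. It induces an $X$-homomorphism $A/(A\cap D')\to A$. The map in the statement is the composite of the last derivation with this homomorphism. □

**Theorem 1.4.** *Let $H$ be a nilpotent subgroup of the hypercentre of a group $G$. If $H$ is an Aut-basis of $G$, or just an NAut-basis, then $G$ is nilpotent. If $H\ne1$, then $G$ and $H$ have the same nilpotency class.*

*Proof* — Let $c\ge1$ be such that $\gamma_{c+1}(H)=1$, and put $R=\gamma_{c+1}(G)$. We have to show that $R=1$. If $R\le Z(G)$, this follows from Lemma 1.2 (ii). So we assume $R\not\le Z(G)$ and look for a contradiction.

Let $\Psi$ be the set of all nontrivial $G$-homomorphisms
$$\psi:R\to Z(R)\cap\bar Z(G)$$
such that $\psi(r)\in[r,G]$ for every $r\in R$.

*Step 1: $\Psi$ is not empty.* Let $C=C_G(R)$. Since $C_G(H)=Z(G)$, we have $H\not\le C$, hence $\bar Z(G)\not\le C$. By $(*)$ there is $x\in\bar Z(G)\setminus C$ with $[x,G]\le C$. For $r\in R$ the commutator $[r,x]$ lies in $R\cap C=Z(R)$ and in $\bar Z(G)$. Therefore $r\mapsto[r,x]$ is a nontrivial homomorphism into $Z(R)\cap\bar Z(G)$. For $g\in G$ we have $x^g\in Cx$, so $[r,x]^g=[r^g,x^g]=[r^g,x]$. Thus this homomorphism belongs to $\Psi$.

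*Step 2: the choice of $\psi$.* The image of every member of $\Psi$ is centralized by $\gamma_{c+1}(G)$. Let $d\ge0$ be the least integer such that $\gamma_{d+1}(G)$ centralizes the image of some member of $\Psi$. Fix such a member $\psi$, and let $M=\psi(R)$.

If $d=0$, then $M\le Z(G)$, so $\psi$ is trivial on $[R,G]=\gamma_{c+2}(G)$. Then Lemma 1.2 (i) shows that $\psi$ is trivial, which is false. Hence $d\ge1$. Put
$$W=\gamma_d(G),\qquad K=\gamma_d(H).$$
The elements of $W$ are central modulo $C_G(M)$. In particular, $m\mapsto[m,k]$ is a $G$-endomorphism of $M$ for every $k\in K$.

*Step 3: if $\psi_1\in\Psi$ and $M_1=\psi_1(R)\le M$, then $K$ does not centralize $M_1$.* By the minimality of $d$ we have $M_1\not\le C_G(W)$. By $(*)$ there is $m\in M_1\setminus C_G(W)$ such that $[m,G]\le C_M(W)$. Define $\theta(w)=[m,w]$ for $w\in W$.

The values of $\theta$ lie in $C_M(W)$. So $\theta$ is a homomorphism; it is nontrivial, but trivial on $\gamma_{d+1}(G)$. Let $g\in G$ and $w\in W$. Then $m^g\in mC_M(W)$ and $w^g\in w\gamma_{d+1}(G)$, whence
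$$\theta(w)^g=[m^g,w^g]=[m,w^g]=\theta(w).$$
Thus $\theta$ takes its values in $Z(G)$. Also $\theta(w)\in[w,G]$. By Lemma 1.2 (i), $\theta$ is not trivial on $K$, as claimed.

*Step 4: conclusion.* If $\psi_1$ is as in Step 3, there is $k\in K$ such that $r\mapsto[\psi_1(r),k]$ is nontrivial. This map is again a member of $\Psi$ with image in $M$. Starting from $\psi$ and repeating this, we find $k_1,\dots,k_{3c}\in K$ and $r_0\in R$ such that
$$[\psi(r_0),k_1,\dots,k_{3c}]\ne1.$$

Let $X=G/\ker\psi$. Then $\gamma_{c+1}(X)=R/\ker\psi$ is $G$-isomorphic to $M$ by means of $\psi$, and the images of the $k_i$ in $X$ are central modulo its centralizer. By Lemma 1.3,
$$\delta:g\longmapsto\psi([g,k_1,\dots,k_{3c}])$$
is a derivation from $G$ to $M$. Clearly $\delta(g)\in[g,G]$ for all $g$. Moreover $\delta$ is trivial on $H$, because all the $k_i$ belong to $H$ and $\gamma_{c+1}(H)=1$. However $\delta(r_0)=[\psi(r_0),k_1,\dots,k_{3c}]\ne1$. This contradicts Lemma 1.1. □

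**Corollary 1.5.** *A hypercentral group with a nilpotent subgroup as an Aut-basis is nilpotent.*

Examples in [3] show that the remaining hypotheses of Theorem 1.4 are needed. The condition $H\le\bar Z(G)$ cannot be omitted, even if $H$ is normal and $G$ is locally nilpotent ([3], Example 1.14). Inn-bases do not suffice, even if $G$ is hypercentral ([3], Example 1.15). The equality of classes does not extend to transfinite hypercentral lengths ([3], Example 1.10).

## 2. Finite Aut-bases and the number of automorphisms

Since Theorem 1.4 involves only normal automorphisms, it yields conjecture (B) for hypercentral groups, with arbitrary $\Gamma$.

**Theorem 2.1.** *Let $G$ be a hypercentral group, and let $\Gamma$ be a finitely generated subgroup of $\operatorname{Aut}G$ such that $E=G\rtimes\Gamma$ is locally nilpotent. If a finitely generated subgroup $H$ of $G$ is a $C_{\operatorname{Aut}G}(\Gamma)$-basis, then $E$ is nilpotent.*

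*Proof* — We first check that $E$ is hypercentral. Let $N$ be a normal subgroup of $E$ properly contained in $G$, and take a nontrivial element of $Z(G/N)$. Together with the image of $\Gamma$ it generates a nilpotent subgroup of $E/N$, in which its normal closure meets the centre nontrivially. Hence $G/N$ contains a nontrivial element of $Z(E/N)$. It follows that $G\le\bar Z(E)$. As $E/G$ is nilpotent, $E$ is hypercentral.

The subgroup $K=\langle H,\Gamma\rangle$ of $E$ is nilpotent. Let $\alpha$ be a normal automorphism of $E$ fixing $K$ elementwise. Then $\alpha$ restricts to an automorphism of $G$ that commutes with $\Gamma$ and fixes $H$ elementwise. So $\alpha$ is trivial on $G$, hence on $E=GK$. Thus $K$ is an NAut-basis of $E$, and Theorem 1.4 applies. □

In another class of groups hypercentrality follows from the existence of a finite basis. In the next lemma $I_X$ denotes the augmentation ideal of the integral group ring of $X$.

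**Lemma 2.2.** *Let $Q$ be a nilpotent group, $H\le Q$, and $A$ a $Q$-module. Assume that $C_A(H)=C_A(Q)$ and that every element of $A$ is annihilated by a power of $I_H$. Then $A$ has an ascending series of submodules on whose factors $Q$ acts trivially.*

*Proof* — We use induction on the class of $Q$, the case $Q=1$ being obvious. Let $Z=Z(Q)$, and consider the submodules $A_j=\{a\in A\mid aI_Z^j=0\}$.

We claim that $aI_H^n=0$ implies $a\in A_n$. This is clear for $n=0$. If $n>0$, then $aI_H^{n-1}\subseteq C_A(H)=C_A(Q)$. So for all $z\in Z$ we have
$$a(z-1)I_H^{n-1}=aI_H^{n-1}(z-1)=0.$$
By induction on $n$ we get $a(z-1)\in A_{n-1}$, and the claim follows. Hence $A=\bigcup_jA_j$.

Each $B=A_{j+1}/A_j$ is a $Q/Z$-module. Suppose that $a\in A_{j+1}$ and $aI_H\subseteq A_j$. Then $aI_Z^j\subseteq C_A(H)=C_A(Q)$, and so $aI_Q\subseteq A_j$. Thus $C_B(H)=C_B(Q)$. The induction hypothesis applies to $Q/Z$, $HZ/Z$ and $B$, which completes the proof. □

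**Theorem 2.3.** *Let $G$ be a locally nilpotent abelian-by-nilpotent group. If $G$ has a finite Inn-basis, it is hypercentral. If $G$ has a finite Aut-basis, it is nilpotent.*

*Proof* — Let $A$ be an abelian normal subgroup with $G/A$ nilpotent, and let $H$ be the subgroup generated by a finite Inn-basis. Then $C_A(H)\le Z(G)$, and $\langle a,H\rangle$ is nilpotent for every $a\in A$. Lemma 2.2, applied to $G/A$ and $HA/A$, gives $A\le\bar Z(G)$. So $G$ is hypercentral. The second assertion now follows from Corollary 1.5. □

**Corollary 2.4.** *Let $G$ be a countable locally nilpotent group which is not nilpotent. If $G$ is hypercentral or abelian-by-nilpotent, then $|\operatorname{Aut}G|=|\operatorname{Out}G|=2^{\aleph_0}$.*

*Proof* — By Corollary 1.5 and Theorem 2.3, $G$ has no finite Aut-basis. Kueker's theorem gives $|\operatorname{Aut}G|=2^{\aleph_0}$, while $\operatorname{Inn}G$ is countable. □

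## 3. Countable groups without outer automorphisms

Our counterexamples to (B) are groups of triangular matrices over a ring $\Lambda$ whose additive endomorphisms are all multiplications, that is, over an *E-ring*. The use of algebraically independent $p$-adic integers to control endomorphisms goes back to Corner [1]. Faticoni [7] showed that every countable reduced torsion-free commutative ring is a pure subring of an E-ring, and Dugas and Göbel [4] used E-modules to control automorphisms of nilpotent groups. We need some further properties of the ring, so we give a complete construction.

Fix a prime $p$, let $J$ be the ring of $p$-adic integers, and put
$$S=J[\varepsilon_1,\varepsilon_2,\dots]\big/\bigl(\varepsilon_i^{\,p^i+1}\mid i\ge1\bigr).$$
This commutative ring is a free $J$-module on the nonzero monomials in the $\varepsilon_i$. We regard it as a subring of $\mathbb QS=\mathbb Q\otimes S$. If $F$ is a subfield of the $p$-adic field, $F[\varepsilon]$ denotes the ring of $F$-linear combinations of the monomials. The constant term of $s\in\mathbb QS$ is denoted by $\bar s$. The element $s$ is nilpotent if $\bar s=0$, and is invertible in $\mathbb QS$ otherwise.

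Choose elements $\pi_1,\pi_2,\xi_{ij},\eta_{ij}$ of $J$, for $i,j\ge1$, which are algebraically independent over $\mathbb Q$. Let
$$w_{ij}=\xi_{ij}+\eta_{ij}\varepsilon_i,$$
and let $P$ be the $\mathbb Q$-subalgebra of $\mathbb QS$ generated by all the $\varepsilon_i$ and $w_{ij}$. Define
$$\Lambda=P\cap S,\qquad \mathfrak m=\{\lambda\in\Lambda\mid\bar\lambda=0\},\qquad U=1+\mathfrak m .$$
The ring $\Lambda$ is countable and contains all rationals with denominator prime to $p$. We have $P=\mathbb Q\Lambda$ and $\Lambda\cap p^nS=p^n\Lambda$ for all $n$. The ideal $\mathfrak m$ is nil, so $U$ is a group of units.

Two more facts will be used. Firstly,
$$s\in\mathbb QS,\quad s\mathfrak m=0\quad\Longrightarrow\quad s=0, \tag{1}$$
as one sees on multiplying $s$ by some $\varepsilon_i$ which does not occur in it. Secondly, the constant terms of the elements of $\Lambda$ lie in the polynomial ring $\mathbb Q[\xi_{ij}\mid i,j\ge1]$. Therefore
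$$\bar\lambda\in\mathbb Q\setminus\{0\}\quad\text{for every unit }\lambda\text{ of }\Lambda. \tag{2}$$

**Lemma 3.1.** *Let $I$ be an ideal of $\Lambda$ and $f:I\to S$ an additive map.*

*(i) Let $t\in I$ and $\lambda=\sum_e\lambda_ee\in\Lambda$, where $e$ ranges over finitely many monomials and $\lambda_e\in J$. Then $f(\lambda t)=\sum_e\lambda_ef(et)$.*

*(ii) If $f(I)\subseteq\Lambda$, then $f$ is $\Lambda$-linear.*

*Proof* — (i) Given $n$, choose integers $n_e\equiv\lambda_e\pmod{p^nJ}$. Then $\lambda-\sum n_ee\in\Lambda\cap p^nS=p^n\Lambda$. Hence
$$f(\lambda t)\equiv\sum n_ef(et)\equiv\sum\lambda_ef(et)\pmod{p^nS}.$$
Since $\bigcap_np^nS=0$, the equality follows.

(ii) By (i) it is enough to show that $f(\varepsilon_it)=\varepsilon_if(t)$ for all $t\in I$ and all $i$. Write $f(t)$ and $f(\varepsilon_it)$ as polynomials in the generators of $P$, and choose $j$ such that $w=w_{ij}$ occurs in neither expression. Put $\xi=\xi_{ij}$ and $\eta=\eta_{ij}$. Let $F_0$ be the field generated by the $\xi_{kl}$ and $\eta_{kl}$ with $(k,l)\ne(i,j)$, and let $B=F_0[\varepsilon]$.

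Then $f(t),f(\varepsilon_it)\in B$ and $P\subseteq B[w]$, while $B[\xi,\eta]$ is a polynomial ring over $B$ in two indeterminates. Write $f(wt)=\sum_n b_nw^n$ with $b_n\in B$. By (i),
$$\xi f(t)+\eta f(\varepsilon_it)=\sum_nb_n(\xi+\eta\varepsilon_i)^n .$$
Comparing the terms of degree one, we obtain $f(t)=b_1$ and $f(\varepsilon_it)=b_1\varepsilon_i$. □

The exponents in the definition of $S$ were chosen for the sake of the next lemma.

**Lemma 3.2.** *The group $U$ is torsion-free, and $\operatorname{Hom}(U,\Lambda)=0$.*

*Proof* — The exponential and the logarithm, which are finite sums here, are mutually inverse isomorphisms between the additive group $\mathbb Q\mathfrak m$ and the multiplicative group $1+\mathbb Q\mathfrak m$. In particular $U$ is torsion-free.

Let $f:U\to\Lambda$ be a homomorphism. Since $p^k/k!\in\Lambda$ for all $k$, we have $\exp(pm)\in U$ for every $m\in\mathfrak m$. The map $\varphi:m\mapsto f(\exp(pm))$ from $\mathfrak m$ to $\Lambda$ is additive, hence $\Lambda$-linear by Lemma 3.1. Given $u\in U$, choose a positive integer $n$ with $n\log u\in\mathfrak m$. Then
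$$np\,f(u)=\varphi(n\log u). \tag{3}$$
Now $m\varphi(m')=\varphi(mm')=m'\varphi(m)$ for all $m,m'\in\mathfrak m$. Multiplying (3) by $m$ and cancelling $n$, we get
$$\varphi(m)\log u=pm\,f(u)\in S .$$

Take $u=1+\varepsilon_i$, where $i$ is so large that $\varepsilon_i$ does not occur in $\varphi(m)$. The coefficient of $\varepsilon_i^{p^i}$ on the left is $\pm\varphi(m)/p^i$. Thus $\varphi(m)\in p^iS$ for all large $i$, and $\varphi(m)=0$. By (3), $f=0$. □

We can now define the group. Let $T$ be the group of all matrices
$$(a,b,c;u)=\begin{pmatrix}1&a&c\\0&u&b\\0&0&1\end{pmatrix},\qquad a,b\in\Lambda,\quad c\in S,\quad u\in U .$$
The product is given by
$$(a,b,c;u)(a',b',c';u')=(au'+a',\;b+ub',\;c+c'+ab';\;uu'). \tag{4}$$
For $a\in\Lambda$, let $\ell(a)\in\mathbb Q$ be the coefficient of the monomial $\xi_{11}$ in the polynomial $\bar a$. The map $\ell$ is additive, and $\ell(\lambda a)=\bar\lambda\,\ell(a)$ whenever $\bar\lambda\in\mathbb Q$. By (4), the map
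$$(a,b,c;u)\longmapsto c-\pi_1\ell(a)-\pi_2\ell(b)+P$$
is a homomorphism from $T$ to the additive group $\mathbb QS/P$. **We let $G$ be its kernel.** The terms involving $\pi_1$ and $\pi_2$ are there to exclude the outer automorphisms that come from diagonal matrices or interchange $a$ and $b$.

Every $p$-adic number differs from a $p$-adic integer by a rational. So for any $a,b\in\Lambda$ and $u\in U$ there is $c$ with $(a,b,c;u)\in G$, and $c$ is unique modulo $S\cap P=\Lambda$.

Let $N$ be the normal subgroup of $G$ defined by $u=1$, and let $Z=\{(0,0,c;1)\mid c\in\Lambda\}$. We identify $Z$ with $\Lambda$, the quotient $N/Z$ with the group $\Lambda^2$ of rows $(a,b)$, and $u\in U$ with $(0,0,0;u)$. Then $G=N\rtimes U$, and (4) gives
$$[(a,b,c;1),(a',b',c';1)]=ab'-a'b\in Z,\qquad (a,b,c;1)^u=(au,bu^{-1},c;1). \tag{5}$$
Finally, $G$ contains the elements $x=(1,0,0;1)$ and $y=(0,1,0;1)$.

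**Lemma 3.3.** *With this notation:*

*(i) $C_G(\{x,y\})=Z=Z(G)=Z_2(G)$, and $N$ is characteristic in $G$;*

*(ii) $G$ is countable, torsion-free and centre-by-metabelian, and it is not nilpotent;*

*(iii) $G$ is the union of an ascending chain of nilpotent normal subgroups.*

*Proof* — (i) By (4), $Z$ is central, and $(a,b,c;u)$ commutes with $x$ only if $u=1$ and $b=0$, and with $y$ only if $u=1$ and $a=0$. So $C_G(\{x,y\})=Z=Z(G)$.

The derived subgroup of $G/Z$ lies in the abelian group $N/Z$, and by (5) it contains $\mathfrak m\oplus0$. By (1), no element $u\ne1$ of $U$ acts trivially on $\mathfrak m\oplus0$. Hence $N/Z$ is the centralizer of $(G/Z)'$ in $G/Z$, and $N$ is characteristic. It also follows that a central element of $G/Z$ is a row $(a,b)$ fixed by $U$. Then $a\mathfrak m=b\mathfrak m=0$, so $a=b=0$. Thus $Z_2(G)=Z$.

(ii) The factors $Z$, $N/Z$ and $G/N$ are countable torsion-free abelian groups, and $Z$ is central. As $Z_2(G)=Z(G)\ne G$, the group is not nilpotent.

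(iii) Let $I_n$ be the ideal of $S$ generated by $\varepsilon_1,\dots,\varepsilon_n$, and put $G_n=N\bigl(U\cap(1+I_n)\bigr)$. These subgroups are normal, since they contain $G'$, and their union is $G$. We have $I_n^k=0$ for some $k$, and then $[N,{}_kG_n]\le Z$ by (5). Since $G_n'\le N$, the group $G_n$ is nilpotent. □

**Theorem 3.4.** *There are $2^{\aleph_0}$ pairwise non-isomorphic countable torsion-free centre-by-metabelian groups which are locally nilpotent but not nilpotent, and all of whose automorphisms are inner. Each of them is generated by nilpotent normal subgroups and has an Aut-basis of two elements. In particular, conjecture (B) is false.*

*Proof* — Let $G$ be the group just constructed, and let $\alpha\in\operatorname{Aut}G$. We show that $\alpha$ is inner. By Lemma 3.3 (i) this will also prove that $\{x,y\}$ is an Aut-basis.

The subgroups $N$ and $Z$ are characteristic. By Lemma 3.1 (ii), $\alpha$ acts on $N/Z=\Lambda^2$ as right multiplication by a matrix $\sigma=(\sigma_{ij})\in\mathrm{GL}_2(\Lambda)$. Every element of $Z$ has the form $[g,y]$ with $g\in N$. So (5) shows that $\alpha$ acts on $Z$ as multiplication by $\Delta=\det\sigma$.

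*Step 1: $\sigma$ is diagonal or antidiagonal.* Let $u\mapsto u'$ be the automorphism induced by $\alpha$ on $U\simeq G/N$. By (5),
$$\operatorname{diag}(u,u^{-1})\,\sigma=\sigma\,\operatorname{diag}(u',u'^{-1})\qquad\text{for all }u\in U .$$
Since $\bar\Delta\ne0$, at least one of $\sigma_{11}$ and $\sigma_{12}$ is invertible in $\mathbb QS$. In the first case $u'=u$, and $\sigma_{12}$ and $\sigma_{21}$ annihilate $u-u^{-1}$, for every $u$. In the second case $u'=u^{-1}$, and $\sigma_{11}$ and $\sigma_{22}$ annihilate $u-u^{-1}$, for every $u$.

Now $u-u^{-1}=(u-1)(1+u^{-1})$, and the last factor has constant term $2$, so it is invertible in $\mathbb QS$. Hence the two entries in question annihilate $\mathfrak m$, and they vanish by (1). The other two entries are then units of $\Lambda$.

*Step 2: $\sigma=\operatorname{diag}(u,u^{-1})$ for some $u\in U$.* Write $(a,c)_1=(a,0,c;1)$ and $(a,c)_2=(0,a,c;1)$. For $i=1,2$ the set
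$$A_i=\{(a,c)_i\mid a\in\Lambda,\ c\in S,\ c\equiv\pi_i\ell(a)\bmod P\}$$
is an abelian subgroup of $G$, in which the operation is addition of pairs. It is the preimage in $N$ of the $i$th summand of $\Lambda^2$.

Fix $i$, and let $\lambda=\sigma_{ij}$ be the nonzero entry in the $i$th row of $\sigma$. Then $\alpha$ maps $A_i$ to $A_j$, say $(a,c)_i\mapsto(\lambda a,c^*)_j$. The map $(a,c)_i\mapsto c^*-\Delta c$ is additive and vanishes on $Z$. Therefore
$$c^*=\Delta c+f(a)$$
for some additive map $f:\Lambda\to S$. By (2) we have $\ell(\lambda a)=\bar\lambda\,\ell(a)$. So the congruences defining $A_i$ and $A_j$ yield
$$f(a)\equiv(\bar\lambda\pi_j-\Delta\pi_i)\,\ell(a)\pmod P\qquad\text{for all }a\in\Lambda. \tag{6}$$

Let $F$ be the field generated by all the $\xi_{kl}$ and $\eta_{kl}$, so that $P\subseteq F[\varepsilon]$. As $\ell(1)=\ell(\varepsilon_1)=0$, both $f(1)$ and $f(\varepsilon_1)$ lie in $P$. By Lemma 3.1 (i),
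$$f(w_{11})=\xi_{11}f(1)+\eta_{11}f(\varepsilon_1)\in F[\varepsilon].$$
Since $\ell(w_{11})=1$, it follows from (6) that $\bar\lambda\pi_j-\Delta\pi_i\in F[\varepsilon]$. But $1,\pi_1,\pi_2$ are linearly independent over $F$, hence over $F[\varepsilon]$, and $\bar\lambda\ne0$. This forces $j=i$ and $\Delta=\bar\lambda$.

This holds for both values of $i$. So $\sigma$ is diagonal, and
$$\sigma_{11}\sigma_{22}=\bar\sigma_{11}=\bar\sigma_{22}.$$
Taking constant terms, we find that the nonzero rational $\bar\sigma_{11}$ equals its own square. Thus $\sigma_{11}\in U$ and $\sigma_{22}=\sigma_{11}^{-1}$.

*Step 3: $\alpha$ is inner.* After composing $\alpha$ with conjugation by an element of $U$, we may assume that $\sigma=1$. Then $\alpha$ is trivial on both $N/Z$ and $Z$, so its action on $N$ is given by an additive map $\Lambda^2\to\Lambda$. By Lemma 3.1 (ii) this map has the form $(a,b)\mapsto ab'-a'b$ for some $a',b'\in\Lambda$. By (5), $\alpha$ agrees on $N$ with conjugation by an element of $N$.

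So we may assume that $\alpha$ is trivial on $N$. For every $g\in G$, the elements $g$ and $g^\alpha$ now act in the same way on $N$. Hence $g^{-1}g^\alpha\in C_G(N)=Z$, and $g\mapsto g^{-1}g^\alpha$ induces a homomorphism from $G/N\simeq U$ to $Z\simeq\Lambda$. By Lemma 3.2 it is trivial, and $\alpha=1$.

*Step 4: the number of groups.* By Lemma 3.1 (ii), the endomorphism ring of $Z(G)$ is isomorphic to $\Lambda$. Its quotient by the nilradical is isomorphic to the subring $\bar\Lambda=\{\bar\lambda\mid\lambda\in\Lambda\}$ of $J$. We have $\bar\Lambda=\mathbb Z+p^n\bar\Lambda$ for all $n$, so the inclusion is the only unital ring homomorphism from $\bar\Lambda$ to $J$. Therefore the isomorphism type of $G$ determines the countable subset $\bar\Lambda$ of $J$. This subset contains $\xi_{11}$, and any transcendental element of $J$ can be chosen as $\xi_{11}$. Hence we obtain $2^{\aleph_0}$ isomorphism types.

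The remaining assertions are in Lemma 3.3. □

These examples are as small as possible in several respects. The Aut-basis $\langle x,y\rangle$ has two generators and class $2$. Neither number can be lowered, because a group with an abelian subgroup as an Inn-basis is abelian ([3], Lemma 1.7). The group $G$ is an extension of a group of class $2$ by an abelian group, whereas by Theorem 2.3 no abelian-by-nilpotent example exists. In particular, the derived length $3$ is minimal.

Note also that $\langle x,y\rangle\lhd\langle x,y\rangle Z\lhd N\lhd G$. So the hypothesis $H\le\bar Z(G)$ in Theorem 1.4 cannot be replaced by local nilpotency of $G$, even when $H$ is both finitely generated and subnormal.

The groups of Theorem 3.4 have infinite torsion-free rank and are not radicable. We have not decided whether a locally nilpotent group with a finite Aut-basis must be nilpotent if it has finite torsion-free rank, or if it is radicable.
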